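\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{bbm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SmQP}{\mathrm{SmQP}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\fet}{{\mathrm{f\acute et}}}
\newcommand{\all}{{\mathrm{all}}}
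\newcommand{\mot}{{\mathrm{mot}}}
\newcommand{\triv}{{\mathrm{triv}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\hh}{\mathbbm{h}}
\newcommand{\ph}{\mathord-}
\newcommand{\wequi}{\simeq}
\DeclareRobustCommand{\ul}{\underline}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic extended powers and the universal torsor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, Elmanto and Heller proved that the extended powers of a motivic spectrum are the geometric homotopy orbits of its equivariant smash powers. We give a simpler proof, by restricting equivariant spectra to the \'etale classifying space and comparing the functors which the two sides corepresent. No theory of quotients of equivariant spectra is needed, not even their existence, and the order of the group plays no role.
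\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $S$ be a scheme and let $G$ be a finite group acting on $\ul n = \{1, \dots, n\}$. There are two ways of forming an extended power of a motivic spectrum $E \in \SH(S)$. The first is to take the norms of $E$ along the finite \'etale covers associated with all $G$-torsors, and to glue them by a \emph{motivic colimit} over the \'etale classifying space $B_\et G$. The result is denoted by $D^\mot_G(E)$. The second is to lift $E^{\wedge n}$ to a genuine $G$-spectrum $E^{\wedge \ul n}$ and to take its \emph{geometric homotopy orbits}. Bachmann, Elmanto and Heller showed that the two agree \cite[Corollary 6.11]{BEH}, and the purpose of this note is to simplify the proof of their theorem.

\begin{theorem}[Corollary~\ref{cor:main}] \label{thm:intro}
Let $S$ be a scheme. There is a canonical equivalence
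\[ D^\mot_G(E) \wequi (E^{\wedge \ul n})_{\hh G}, \]
natural in $E \in \SH(S)$. In particular $D_n^\mot(E) \wequi (E^{\wedge \ul n})_{\hh \Sigma_n}$.
\end{theorem}

The argument is summarized by the diagram
\[
\begin{tikzcd}[column sep=large]
& \SH^G(S) \ar[d,"\rho"] \ar[dr,"(\ph)_{\hh G}"] & \\
\SH(S) \ar[ur,"(\ph)^{\wedge \ul n}"] \ar[r,"N"'] & \SH(B_\et G) \ar[r,"M"'] & \SH(S).
\end{tikzcd}
\]
The bottom row is the definition of $D_G^\mot$, and $\rho$ is restriction to the universal torsor. The left triangle commutes because it does so on schemes. The right triangle commutes by the Yoneda lemma.

\subsection{Why the universal torsor?}
The proof in \cite[\S6.3]{BEH} evaluates the colimit term by term. For a torsor $R$ over a smooth $S$-scheme $X$, the corresponding norm is identified with a quotient $R_+ \wedge_{\Sigma_n} E_X^{\wedge \ul n}$. These identifications are promoted to an equivalence of diagrams as $R$ and $X$ vary, and the colimit is then moved inside the quotient. This route needs, over every $X$, the colocalization onto free spectra and the quotient functor, both imported from \cite{Bac}. One must also know how quotients interact, coherently in $R$, with pullback to a torsor, with $(X \to S)_\sharp$, and with induction from $G$ to $\Sigma_n$.

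Using $\rho$ removes these steps. We never take the quotient of a spectrum. Instead we compute the functor which the homotopy orbits are required to corepresent, and find that a motivic colimit corepresents it. The existence of the quotient functor is thus a by-product. Nor is there a family of equivalences of spectra to be made coherent: the left triangle is a single equivalence, determined by an isomorphism of functors between ordinary categories.

\subsection{Earlier work}
Two ideas are retained from the proof in \cite{BEH}: the reduction to schemes by the universal property of $\SH(S)$ due to Bachmann and Hoyois \cite{BH}, and the presentation of $\EE G$ as the colimit of all free $G$-schemes. That motivic colimits are left adjoint to pullback is also observed in \cite[Proposition 4.7]{BEH}. The right triangle makes precise a description of homotopy orbits suggested by Gepner and Heller in the introduction to \cite{GH}.

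Limit extensions of $\SH$ to stacks are studied in \cite{KR,Cho,CD}. In particular, Khan and Ravi compare the resulting homotopy type of a quotient stack with its Borel construction \cite[\S12]{KR}, which is close to the right triangle for suspension spectra. Recent applications of the equivariant model \cite{Bal,Tau} refer to \cite{BEH}, and we know of no other proof of Theorem~\ref{thm:intro}.

\subsection{Organization}
In \S\ref{sec:constructions} we recall the two sides of Theorem~\ref{thm:intro} and list the three foundational facts that we use. The proof occupies \S\ref{sec:comparison}. In Appendix~\ref{app:recollections} we justify the three facts. They also underlie the original proof, but the usual references for two of them assume that $|G|$ is invertible on $S$.

\subsection{Notation and conventions}
As in \cite{Hoy,GH,Bac}, schemes are quasi-compact and quasi-separated (qcqs); Remark~\ref{rmk:general-base} lifts this assumption on $S$. The group $G$ acts trivially on $S$, and its order is arbitrary. Unadorned products of schemes are over $S$. We indicate pullback by a subscript and usually omit $\Sigma^\infty$.

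We write $\SmQP_S \subset \Sm_S$ for the smooth quasi-projective $S$-schemes. The category $\SmQP_{S+}$ has objects $Y_+$ for $Y \in \SmQP_S$, partially defined maps with clopen domain as morphisms, and tensor product $Y_+ \wedge Y'_+ = (Y \times Y')_+$. The same notation applies to other categories of schemes. We call a functor \emph{multiplicative} if it is symmetric monoidal and preserves sifted colimits.

\section{The two constructions} \label{sec:constructions}
In this section we set up the objects to be compared. We take them as constructed in \cite{BEH}, and record only what characterizes them.

\subsection{Motivic extended powers}
Let $\scr I$ be the category of elements of the presheaf $B_\et G$ on $\Sm_S$. Its objects are the $G$-torsors $R \to X$ with $X \in \Sm_S$, and its morphisms are the equivariant $S$-morphisms $R' \to R$. \emph{Given $R \in \scr I$, we always write $X = R/G$.} Put
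\[ \SH(B_\et G) = \lim_{R \in \scr I^\op} \SH(X). \]
This $\infty$-category is presentably symmetric monoidal, with colimits and smash products formed componentwise. The pullbacks $F \mapsto F_X$ define a functor $\pi^*: \SH(S) \to \SH(B_\et G)$.

The \emph{motivic colimit} of $K = (K_R) \in \SH(B_\et G)$ is
\[ M(K) = \colim_{R \in \scr I}\, (X \to S)_\sharp K_R. \]
Here the functoriality in $R$ is, by definition, the one which makes $\Map((X \to S)_\sharp K_R, F) \wequi \Map(K_R, F_X)$ natural \cite[\S2.1]{BEH}. Taking the limit over $R$ gives
\begin{equation} \label{eq:M}
\Map(M(K), F) \wequi \Map(K, \pi^* F), \qquad F \in \SH(S).
\end{equation}

Each $R \in \scr I$ has an associated finite \'etale cover
\[ p: U = (R \times \ul n)/G \to X, \]
whose formation commutes with base change. In other words, the spans $S \leftarrow U \to X$ form a cone over the diagram $\scr I^\op \to \Span(\Sm_S, \all, \fet)$, $R \mapsto X$. Applying the functor $\SH^\otimes$ of \cite[\S6.1]{BH} to this cone yields a multiplicative functor
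\[ N: \SH(S) \to \SH(B_\et G), \qquad N(E)_R = p_\otimes E_U. \]
The \emph{motivic extended power} is $D_G^\mot = M \circ N$, and $D_n^\mot = D_{\Sigma_n}^\mot$ \cite[Construction 5.3, Definition 5.6]{BEH}.

By the construction of $\SH^\otimes$, the functors $\Sigma^\infty: \SmQP_{(\ph)+} \to \SH(\ph)$ form a natural transformation on spans, the norms on the source being the Weil restrictions $p_*$. Thus $N$ extends the symmetric monoidal functor $Y_+ \mapsto ((p_* Y_U)_+)_{R}$ on $\SmQP_{S+}$.

\subsection{The equivariant model}
For a $G$-scheme $R$ over $S$, let $\Sm_R^G$ be the category of smooth $G$-schemes over $R$ which are covered by invariant affine opens. From $\Sm_S^G$ one obtains the usual $\SH^G(S)$, and $\scr I \subset \Sm_S^G$ is exactly the full subcategory of schemes with free action (see \S\ref{subsec:sites}). The presheaf $\EE G$ on $\Sm_S^G$ takes the value $*$ on $\scr I$ and is empty elsewhere.

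The \emph{enhanced smash power} is the multiplicative functor
\[ (\ph)^{\wedge \ul n}: \SH(S) \to \SH^G(S) \]
extending the symmetric monoidal functor $Y_+ \mapsto Y^n_+$ on $\SmQP_{S+}$, where $G$ permutes the factors \cite[\S6.1]{BEH}. For $n = 1$ this is the trivial action functor $F \mapsto F^\triv$.

The \emph{geometric homotopy orbits} of $A \in \SH^G(S)$ are $A_{\hh G} = (\EE G_+ \wedge A)/G$. Here $(\ph)/G$ is the left adjoint of $F \mapsto \EE G_+ \wedge F^\triv$, viewed as a functor into the full subcategory of free $G$-spectra \cite[\S C.4]{BEH}. That is, $A_{\hh G}$ is specified by
\begin{equation} \label{eq:orbits}
\Map(A_{\hh G}, F) \wequi \Map(\EE G_+ \wedge A,\, \EE G_+ \wedge F^\triv), \qquad F \in \SH(S).
\end{equation}

\subsection{Three standard facts} \label{subsec:facts}
Beyond the definitions we use only the following.
\begin{itemize}
\item[(P)] \emph{Smooth projection formula.} Let $R \in \Sm_S^G$ and $A, B \in \SH^G(S)$. Pulling back to $R$ and restricting along the diagonal $R \to R \times R$ gives an equivalence $\Map(R_+ \wedge A, B) \to \Map_{\SH^G(R)}(A_R, B_R)$.
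\item[(D)] \emph{Descent along torsors.} For $R \in \scr I$, the functor $R \times_X (\ph): \Sm_X \to \Sm_R^G$ is an equivalence. It induces a symmetric monoidal equivalence $\SH(X) \wequi \SH^G(R)$, natural in $R$.
\item[(U)] \emph{Universal property.} Given two multiplicative functors from $\SH(S)$ to a presentably symmetric monoidal $\infty$-category, every symmetric monoidal equivalence between their restrictions to $\SmQP_{S+}$ extends to $\SH(S)$, uniquely up to contractible choice.
\end{itemize}

\section{The comparison} \label{sec:comparison}
We now construct $\rho$ and show that the two triangles commute.

\begin{construction}
Pulling back to all $R \in \scr I$ and using (D), we obtain a cocontinuous symmetric monoidal functor
\[ \rho: \SH^G(S) \to \lim_{R \in \scr I^\op} \SH^G(R) \wequi \SH(B_\et G). \]
A $G$-scheme mapping to a free one is free, so $\EE G$ pulls back to the terminal presheaf over each $R \in \scr I$. Hence $\rho(\EE G_+) \wequi \1$.
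\end{construction}

\subsection{Smash powers}

\begin{proposition} \label{prop:left}
There are canonical equivalences $\rho(E^{\wedge \ul n}) \wequi N(E)$ and $\rho(E^\triv) \wequi \pi^* E$, natural in $E \in \SH(S)$.
\end{proposition}
\begin{proof}
The second equivalence is the case $n=1$ of the first. Both sides of the first are multiplicative in $E$, so by (U) it is enough to compare them on $\SmQP_{S+}$. There they factor through the ordinary category $\lim_R \Sm^G_{R+}$, sending $Y_+$ to the families $(R \times Y^n)_+$ and $(R \times_X p_* Y_U)_+$ respectively. For any morphism $W \to R$ in $\scr I$ we have $(W \times \ul n)/G = (W/G) \times_X U$, and therefore
\[ \Hom^G_S(W, Y^n) = \Hom_S((W \times \ul n)/G, Y) = \Hom_X(W/G, p_* Y_U). \]
So $R \times Y^n$ and $R \times_X p_* Y_U$ represent the same functor on $\scr I_{/R}$. The resulting isomorphism is natural in $Y$ and compatible with base change in $R$. By naturality it respects products and partially defined maps, so it is a symmetric monoidal equivalence of functors on $\SmQP_{S+}$.
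\end{proof}

\subsection{Homotopy orbits}

\begin{lemma} \label{lemm:maps}
There is an equivalence $\Map(\EE G_+ \wedge A, B) \wequi \Map(\rho A, \rho B)$, natural in $A, B \in \SH^G(S)$.
\end{lemma}
\begin{proof}
The category of elements of $\EE G$ is $\scr I$, so $\EE G = \colim_{R \in \scr I} R$ as presheaves. Thus
\[ \Map(\EE G_+ \wedge A, B) \wequi \lim_{R \in \scr I^\op} \Map(R_+ \wedge A, B) \overset{\text{(P)}}{\wequi} \lim_{R \in \scr I^\op} \Map(A_R, B_R) \wequi \Map(\rho A, \rho B). \]
For the middle step we need the map in (P) to be natural in $R$, $A$ and $B$. Since $\Sigma^\infty_+$ and $\wedge$ commute with pullback, $(P \to R) \mapsto \Map_{\SH^G(R)}(P_+ \wedge A_R, B_R)$ is a presheaf on the category of smooth arrows in $\Sm_S^G$ and commutative squares, depending functorially on $A$ and $B$. The map in (P) is its value on the natural morphism of arrows $(R \xrightarrow{\mathrm{id}} R) \to (R \to S)$.
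\end{proof}

\begin{proposition} \label{prop:right}
There is a canonical equivalence $A_{\hh G} \wequi M(\rho A)$, natural in $A \in \SH^G(S)$.
\end{proposition}
\begin{proof}
For $F \in \SH(S)$ we have $\rho(\EE G_+ \wedge F^\triv) \wequi \rho(F^\triv) \wequi \pi^* F$. Hence Lemma~\ref{lemm:maps} and \eqref{eq:M} give
\[ \Map(\EE G_+ \wedge A,\, \EE G_+ \wedge F^\triv) \wequi \Map(\rho A, \pi^* F) \wequi \Map(M(\rho A), F), \]
naturally in $A$ and $F$. This is the property \eqref{eq:orbits} which specifies $A_{\hh G}$.
\end{proof}

\begin{corollary} \label{cor:main}
The endofunctors $D_G^\mot$ and $E \mapsto (E^{\wedge \ul n})_{\hh G}$ of $\SH(S)$ are canonically equivalent.
\end{corollary}
\begin{proof}
By Propositions~\ref{prop:left} and~\ref{prop:right}, $D_G^\mot(E) = M(N(E)) \wequi M(\rho(E^{\wedge \ul n})) \wequi (E^{\wedge \ul n})_{\hh G}$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:right} shows that an object satisfying \eqref{eq:orbits} exists. If $A$ is a free $G$-spectrum then $\EE G_+ \wedge A \wequi A$, as one sees on generators from $\EE G \times R = R$ for $R \in \scr I$. So the restriction of $M \rho$ to free spectra is a construction of $(\ph)/G$.
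\end{remark}

\begin{remark} \label{rmk:general-base}
Suppose that $S$ is not qcqs. By Zariski descent, the $\infty$-categories $\SH(S)$, $\SH^G(S)$ and $\SH(B_\et G)$ are then the limits of their analogs over the qcqs opens $S' \subset S$, and so are the functors $N$, $\pi^*$, $\rho$, $(\ph)^{\wedge \ul n}$ and $\EE G_+ \wedge (\ph)$. The equivalence of Lemma~\ref{lemm:maps} is natural in $S'$ by construction. Those of Proposition~\ref{prop:left} are natural in $S'$ on schemes, and hence on spectra by the uniqueness in (U). Passing to the limit, both results hold over $S$. The proofs of Proposition~\ref{prop:right} and Corollary~\ref{cor:main} now apply unchanged.
\end{remark}

\appendix
\section{Recollections on the foundations} \label{app:recollections}
Nothing in this appendix is new. For $|G|$ invertible on $S$, the facts (P) and (D) belong to the basic formalism of \cite{Hoy,GH}. We repeat the usual arguments to make clear that they do not need this hypothesis.

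\subsection{Sites} \label{subsec:sites}
The $G$-schemes covered by invariant affine opens are stable under fiber products. They include the quasi-projective $G$-schemes over $S$ and all $G$-torsors over schemes. Conversely, if $G$ acts freely on such a scheme $R$, then $R$ is a torsor over a scheme $R/G$: apply \cite[Tag 07S7]{Stacks} to the invariant affine opens and glue. If $R$ is smooth over $S$, then so is $R/G$. This identifies $\scr I$ with the free objects of $\Sm_S^G$.

Every object of $\Sm_S^G$ has a finite cover by invariant affine opens, and their intersections are quasi-affine. So $\Sm_S^G$ has the same Nisnevich sheaves as the quasi-affine and quasi-projective sites of \cite[\S C.1]{BEH}.

For $R \in \Sm_S^G$, let $\Spc^G(R)$ consist of the Nisnevich sheaves on $\Sm_R^G$ which invert torsors under equivariant vector bundles. (Imposing only $\A^1$-invariance would not affect the proofs.) One obtains $\SH^G(R)$ from $\Spc^G(R)_*$ by inverting the Thom space $T^G$ of the regular representation $\A^G$, in the sense of \cite[\S2.1]{Rob}. Comparing universal properties gives
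\begin{equation} \label{eq:tensor}
\SH^G(R) \wequi \Spc^G(R)_* \otimes_{\Spc^G(S)_*} \SH^G(S).
\end{equation}

\subsection{The facts of \S\ref{subsec:facts}}

\begin{proof}[Proof of \textup{(P)}]
Write $q: R \to S$. The forgetful functor $q_\sharp: \Sm_R^G \to \Sm_S^G$ is left adjoint to $q^* = R \times (\ph)$, and $q_\sharp(P \times_R q^* W) = q_\sharp P \times W$. Both functors preserve Nisnevich squares, the empty scheme and vector bundle torsors. They therefore induce an adjunction of cocontinuous $\Spc^G(S)_*$-linear functors between $\Spc^G(R)_*$ and $\Spc^G(S)_*$. By \eqref{eq:tensor} we obtain an $\SH^G(S)$-linear adjunction $q_\sharp: \SH^G(R) \rightleftarrows \SH^G(S): q^*$. Linearity identifies $q_\sharp A_R$ with $R_+ \wedge A$, and the unit at $A_R$ with the smash product of $A_R$ and the diagonal of $R$. The map in (P) is thus the adjunction equivalence.
\end{proof}

\begin{proof}[Proof of \textup{(D)}]
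An inverse to $R \times_X (\ph)$ is $W \mapsto W/G$. By \'etale descent this equivalence matches up Nisnevich squares and vector bundle torsors, so $\Spc(X)_* \wequi \Spc^G(R)_*$, naturally in $R$. The sphere $T^G$ corresponds to the Thom space of the vector bundle $V = (R \times \A^G)/G$ on $X$, which becomes invertible in $\SH(X)$. Conversely, the diagonal $\A^1 \subset \A^G$ gives a trivial line subbundle of $V$, and $\Th(V) \wequi \Th(\A^1) \wedge \Th(V/\A^1)$ in $\Spc(X)_*$. Indeed the extension splits over its torsor of splittings, and pullback along a vector bundle torsor is fully faithful. So inverting $\Th(V)$ is the same as inverting $\Th(\A^1)$.
\end{proof}

\begin{proof}[Proof of \textup{(U)}]
Factor $\Sigma^\infty$ as
\[ \SmQP_{S+} \to \PSh_\Sigma(\SmQP_S)_* \to \Spc(S)_* \to \SH(S). \]
The first functor freely adjoins sifted colimits \cite[Lemma 2.1]{BH}, the second is a symmetric monoidal localization, and restriction of multiplicative functors along the third is fully faithful \cite[Lemma 4.1]{BH}. Hence restriction of multiplicative functors along the composite is fully faithful.
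\end{proof}

\end{document}
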